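\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\m{\mathfrak{m}}
\def\PP{\mathcal{P}}
\def\wh{\widehat}

\begin{document}

\title[Fuglede's conjecture in $\Q_p\times\Q_q$]{Fuglede's conjecture holds in $\Q_p\times\Q_q$ if and only if $p\neq q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$, both directions of Fuglede's conjecture fail in $\Q_p^2$, already for compact open sets. Hence the conjecture holds in $\Q_p^d$ exactly when $d=1$. For distinct primes $p$ and $q$, we deduce from a recent theorem of Fan and Kiss on cyclic groups that the conjecture holds in $\Q_p\times\Q_q$ for all Borel sets of positive and finite measure.
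\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a Borel subset of a locally compact abelian group $G$, whose Haar measure satisfies $0<\m(\Omega)<\infty$. If some set $\Lambda\subset\wh G$ of characters is an orthogonal basis of $L^2(\Omega)$, then $\Omega$ is a {\em spectral set} with {\em spectrum} $\Lambda$. If the translates of $\Omega$ by some countable set $T\subset G$ partition $G$ up to null sets, then $\Omega$ is a {\em tile} with {\em tiling complement} $T$. {\em Fuglede's conjecture in $G$}, stated in \cite{F} for $G=\mathbb R^d$, is the assertion that the spectral sets of $G$ are exactly its tiles.

Fan, Fan, Liao and Shi \cite{FFLS} proved the conjecture in the field $\Q_p$ of $p$-adic numbers. They left open the case of $\Q_p^2$, even for compact open sets. We decide the conjecture in every product of two such fields.

\begin{thm}\label{main}
Let $p$ and $q$ be primes.\\
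\indent {\rm (1)} If $p\ne q$, a Borel set of positive and finite Haar measure in $\Q_p\times\Q_q$ is spectral if and only if it is a tile. It then has a spectrum and a tiling complement which are Cartesian products.\\
\indent {\rm (2)} For every $d\ge2$, the space $\Q_p^d$ contains a compact open spectral set which is not a tile, and a compact open tile which is not spectral.
\end{thm}

Applied to the sets $\Omega\times\Z_q$, the first assertion gives back the equivalence proved in \cite{FFLS}. The second one completes the picture for all primes and all dimensions.

\begin{cor}\label{dim}
Each of the two implications in Fuglede's conjecture holds in $\Q_p^d$ if and only if $d=1$.
\end{cor}

Our counterexamples come from finite groups, with exponents which do not depend on $p$.

\begin{thm}\label{finite}
Every finite abelian group of order at least $p^{182}$ which has a subgroup isomorphic to $(\Z/p^{13}\Z)^2$ contains a spectral set which is not a tile, and a tile which is not spectral. In particular, this is so for $(\Z/p^n\Z)^d$ whenever $n\ge91$ and $d\ge2$.
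\end{thm}

The first counterexample to Fuglede's conjecture is due to Tao \cite{T}. Examples in finite groups give spectral sets which do not tile in $\Q_2^d$ for $d\ge3$ \cite{KM2}, and in $\Q_p^d$ for $p$ odd and $d\ge4$ \cite{A,FS}. Recently Zhang \cite{Z2} disproved both implications in $\Z/60\Z\times\Z/12\Z$, and hence in $\mathbb R^2$. His group involves three primes, so it gives no information on $\Q_p^2$. For $p$-groups of rank two, all the earlier results known to us are positive: the conjecture holds in $(\Z/p\Z)^2$ \cite{IMP}, in $\Z/p\Z\times\Z/p^n\Z$ \cite{Z1} and in $(\Z/p^2\Z)^2$ \cite{Zh}.

For two distinct primes, Song and Wang \cite{SW} and, independently, Fan and Kiss \cite{FK} have completed the proof of the conjecture in $\Z/p^aq^b\Z$. This amounts to the case of compact open sets in $\Q_p\times\Q_q$. In $\Q_p$, every tile is compact open up to a null set \cite{FFLS}, but this is far from true in the product. Indeed, for any Borel map $\varphi:\Z_q\to\Q_p$, the set
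$$
\{(x,y): y\in\Z_q,\ x\in\varphi(y)+\Z_p\}
$$
is a tile. Our contribution to Theorem \ref{main} (1) is the passage from finite groups to arbitrary Borel sets. As in \cite{FFLS}, we treat tiles and spectral sets together through an equation $\mu_E*f=1$. Two truncations turn it into an exact equation in a finite cyclic group, to which we apply the main result of the preprint \cite{FK}, quoted below as Theorem \ref{FK}.

The counterexamples do not depend on \cite{FK}. They follow the strategy of Kolountzakis and Matolcsi \cite{KM} and of Farkas, Matolcsi and M\'ora \cite{FMM}: find a set whose tiling complements have no common spectrum, and stack these complements in layers. As in \cite{Z2}, a single set serves for both implications. The new point is the construction of such a set in a $p$-group of rank two, together with the Galois argument which excludes a common spectrum.

Section 2 collects the preliminaries. Section 3 studies the equation $\mu_E*f=1$, and Section 4 derives Theorem \ref{main} (1). The basic set is constructed in Section 5. Theorems \ref{finite} and \ref{main} (2) are proved in Section 6, and some remarks close the paper. Sections 5 and 6 can be read without Sections 3 and 4.

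\section{Preliminaries}

\subsection{Tiles and spectral sets}
We write $[n]=\{0,1,\dots,n-1\}$ and denote by $|S|$ the cardinality of a set $S$. Dual groups are written additively, and $H^\perp$ is the annihilator of a subgroup $H$. The Fourier transform is $\wh f(\gamma)=\int f\,\overline\gamma\,d\m$. Finite groups carry the counting measure. We normalize $\m(\Z_p)=1$ and identify $\Q_p$ with its dual in the usual way, so that $\Z_p^\perp=\Z_p$. For a countable set $E$ put $\mu_E=\sum_{e\in E}\delta_e$, and for a finite set $S$ put
$$
\wh S(\gamma)=\sum_{s\in S}\overline{\gamma(s)}.
$$

In a finite group $G$, the set $B$ is a tiling complement of $A$ if and only if $|A||B|=|G|$ and $(A-A)\cap(B-B)=\{0\}$. The set $\Lambda$ is a spectrum of $A$ if and only if $|\Lambda|=|A|$ and $\wh A$ vanishes on $(\Lambda-\Lambda)\setminus\{0\}$, and then $A$ is also a spectrum of $\Lambda$. In general, by Parseval's identity, $\Lambda$ is a spectrum of $\Omega$ if and only if
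\begin{equation}\label{parseval}
\sum_{\lambda\in\Lambda}|\wh{1_\Omega}(\gamma-\lambda)|^2=\m(\Omega)^2\qquad(\gamma\in\wh G).
\end{equation}
The following transfer is standard.

\begin{lem}\label{transfer}
Let $\Omega\subset\Z_p^d$ be the preimage of a nonempty set $S\subset(\Z/p^n\Z)^d$. Then $\Omega$ is a tile (resp.\ a spectral set) of $\Q_p^d$ if and only if $S$ is one of $(\Z/p^n\Z)^d$.
\end{lem}

\begin{proof}
A translate $\Omega+t$ lies in a single coset of $\Z_p^d$ and depends only on $t$ modulo $p^n\Z_p^d$. This gives the assertion on tiles. The dual of $(\Z/p^n\Z)^d$ is $p^{-n}\Z_p^d/\Z_p^d$, and $\wh{1_\Omega}$ equals $p^{-nd}\wh S$ on $p^{-n}\Z_p^d$ and zero elsewhere. So (\ref{parseval}) splits into independent conditions, one on each coset of $p^{-n}\Z_p^d$. After a translation, each of them is the condition (\ref{parseval}) for $S$.
\end{proof}

\subsection{Sums of roots of unity}
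Let $\omega$ be a primitive $p^s$-th root of unity with $s\ge2$, and let $\K=\Q(\omega^p)$. The minimal polynomial of $\omega$ is $\Phi_{p^s}(X)=\sum_{j\in[p]}X^{jp^{s-1}}$. It follows that
\begin{equation}\label{direct}
\Q(\omega)=\K\oplus\omega\K\oplus\dots\oplus\omega^{p-1}\K,
\end{equation}
and that, for a nonempty set $X\subset\Z/p^s\Z$,
\begin{equation}\label{nonzero}
\sum_{x\in X}\omega^x\ne0\quad\text{if the elements of $X$ are distinct modulo $p^{s-1}$}.
\end{equation}
The next lemma is a two-prime form of facts used in \cite{FFLS}.

\begin{lem}\label{galois}
Let $p\ne q$ and let $S\subset\Q_p\times\Q_q$ be finite and nonempty.\\
\indent {\rm (1)} The zero set of $\wh S$ is invariant under multiplication by $U:=\Z_p^\times\times\Z_q^\times$.\\
\indent {\rm (2)} If $\wh S(p^{-i},0)=0$ for $k$ distinct integers $i$, then $p^k$ divides $|S|$. The same holds for $q$ and the second coordinate.
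\end{lem}

\begin{proof}
(1) By the Chinese remainder theorem, $\wh S(u\gamma)$ is a Galois conjugate of $\wh S(\gamma)$ for $u\in U$.

(2) After a dilation and a small perturbation, the first coordinates of the points of $S$ are non-negative integers. Then $\sum_{(x,y)\in S}X^x$ is divisible by $k$ distinct polynomials $\Phi_{p^s}$ with $s\geq 1$. Evaluate at $X=1$.
\end{proof}

\subsection{Positive definite tilings of cyclic groups}
Here is the result on finite groups which we need for Theorem \ref{main} (1).

\begin{thm}[\cite{FK}, Theorem 1.2 and formula (3.1)]\label{FK}
Let $p\ne q$ and let $S\subset\Z/p^aq^b\Z$. Suppose that there is a function $h$ with
$$
h\ge0,\qquad \wh h\ge0,\qquad h(0)=1,\qquad 1_S*h=1.
$$
Then $S$ is a tile. Moreover, if $\wh S$ vanishes at the characters of order $p^iq^j$, where $1\le i\le a$ and $1\le j\le b$, then it vanishes at those of order $p^i$ or at those of order $q^j$.
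\end{thm}

The last assertion holds for all tiles of this group. It is derived in \cite{FK} from the theorems of Coven and Meyerowitz \cite{CM} and of Kiss, {\L}aba, Marshall and Somlai \cite{KLMS}.

\subsection{Homogeneous sets}
We extend the $p$-homogeneous sets of \cite{FFS} to any finite abelian group $G$. A {\em flag} is a chain of subgroups
$$
\{0\}=H_0\subset H_1\subset\dots\subset H_r=G
$$
together with a set $I\subset\{1,\dots,r\}$. The step $H_{k-1}\subset H_k$ is called {\em branching} if $k\in I$. To a flag we attach the two sets
$$
D=\bigcup_{k\in I}(H_k\setminus H_{k-1})\subset G,\qquad
Z=\bigcup_{k\in I}(H_{k-1}^\perp\setminus H_k^\perp)\subset\wh G.
$$
A set $A\subset G$ is {\em homogeneous} for the flag if
$$
A-A\subset D\cup\{0\}\qquad\text{and}\qquad |A|=\prod_{k\in I}[H_k:H_{k-1}].
$$
By the first condition, for $k\notin I$ the set $A$ meets at most one coset of $H_{k-1}$ in each coset of $H_k$. The second condition then forces $A$, for $k\in I$, to meet all the cosets of $H_{k-1}$ in each coset of $H_k$ that it meets. Therefore all the cosets of a given $H_k$ which meet $A$ contain the same number of its points. Summing over the cosets of $H_k$, we see that
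\begin{equation}\label{vanish}
\wh A=0\quad\text{on } Z.
\end{equation}
The {\em dual flag} is the chain of the subgroups $H_k^\perp$, in which the step $H_k^\perp\subset H_{k-1}^\perp$ is branching if and only if $k\notin I$.

\begin{lem}\label{flag}
Let $A$ be homogeneous for a flag as above.\\
\indent {\rm (1)} For every $\gamma\in Z$, the set $A$ has a spectrum containing $0$ and $\gamma$.\\
\indent {\rm (2)} For every $\gamma\in Z$, the set $A$ has a tiling complement $B$ with $\wh B(\gamma)\ne0$.\\
\indent {\rm (3)} Let $E\subset\wh G$ satisfy $|E|=|G|/|A|$ and $(E-E)\cap Z=\emptyset$. Then $E$ is homogeneous for the dual flag, and $\wh E$ vanishes on $H_k\setminus H_{k-1}$ for all $k\notin I$.
\end{lem}

\begin{proof}
In (1) and (2), let $k\in I$ be such that $\gamma\in H_{k-1}^\perp\setminus H_k^\perp$.

(1) For $l\in I$ choose a set $R_l\ni0$ of representatives of $H_{l-1}^\perp/H_l^\perp$, with $\gamma\in R_k$. The set $\sum_{l\in I}R_l$ has $|A|$ elements and its nonzero differences lie in $Z$. It is a spectrum by (\ref{vanish}).

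(2) For $l\notin I$ choose a set $R_l$ of representatives of $H_l/H_{l-1}$. The set $B=\sum_{l\notin I}R_l$ has $|G|/|A|$ elements and no difference in $D$, so it is a tiling complement. We have $\wh B=\prod\wh{R_l}$. If $l<k$, then $\wh{R_l}(\gamma)=|R_l|$. If $l>k$, then $\gamma$ is nontrivial on $H_{l-1}$, so that we can change $\wh{R_l}(\gamma)$ by moving one representative within its coset. Hence every factor can be made nonzero.

(3) The first assertion is the definition of homogeneity. The second is (\ref{vanish}) for the dual flag.
\end{proof}

\section{The equation $\mu_E*f=1$ for two distinct primes}

In this section $G=\Q_p\times\Q_q$ with $p\ne q$. For $n\in\Z$ let
$$
K_n=p^{-n}\Z_p\times q^{-n}\Z_q,
$$
so that $\m(K_n)=(pq)^n$ and $K_n^\perp=K_{-n}$. Let $\PP$ be the class of continuous integrable functions $f$ on $G$ with $f\ge0$ and $\wh f\ge0$. Such functions are even and positive definite, and $\PP$ is stable under the Fourier transformation. We consider a countable set $E\subset G$ and a function $f\in\PP$ such that
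\begin{equation}\label{EQ}
\mu_E*f=1\ \text{ everywhere},\qquad f(0)=1,\qquad \wh f>0\ \text{ on } K_0.
\end{equation}
The last condition is only a normalization. Put $N=1/\wh f(0)$.

\begin{thm}\label{dual}
Assume {\rm (\ref{EQ})}. Then there is a Cartesian product $E^*\subset G$ such that\\
\indent {\rm (1)} $\wh f$ vanishes on $(E^*-E^*)\setminus\{0\}$;\\
\indent {\rm (2)} for some $k$, all the cosets of $K_k$ contain the same finite number of points of $E^*$, and this number is at least $\m(K_k)/N$.
\end{thm}

\subsection{Distribution of $E$}
For $n\ge0$ let $E_n=E\cap K_n$.

\begin{lem}\label{wiener}
Every coset of $K_0$ contains exactly $N$ points of $E$. If $\gamma\ne0$ and $\wh f(\gamma)>0$, then $\wh{E_n}$ vanishes on $U\gamma$ for all large $n$.
\end{lem}

\begin{proof}
Let $\phi$ be a continuous integrable function such that $\wh\phi$ is supported in a compact subset of $\{\wh f>0\}$. By Wiener's lemma, $\phi=w*f$ for some $w\in L^1(G)$. By Fubini's theorem,
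$$
\mu_E*\phi=w*1=\wh w(0)=N\wh\phi(0)\quad\text{everywhere}.
$$
The choice $\phi=1_{K_0}$ gives the first assertion. For the second, let $n$ be so large that $\gamma\notin K_{-n}$ and $\wh f>0$ on $\gamma+K_{-n}$. Taking $\phi(z)=\gamma(z)1_{K_n}(z)$ and evaluating at $0$, we get $\wh{E_n}(\gamma)=0$. We conclude by Lemma \ref{galois} (1).
\end{proof}

Thus $|E_n|=N(pq)^n$, and $\wh{E_n}$ vanishes on $K_0\setminus K_{-n}$. Define
$$
I_n=\{i\ge1:\wh{E_n}(p^{-i},0)=0\},\qquad J_n=\{j\ge1:\wh{E_n}(0,q^{-j})=0\}.
$$
Counting also the $n$ zeros $(p^{-i},0)$ with $-n<i\le0$, we find from Lemma \ref{galois} (2) that $p^{n+|I_n|}$ divides $N(pq)^n$, and similarly for $q$. Since $p\ne q$,
\begin{equation}\label{divides}
p^{|I_n|}q^{|J_n|}\ \text{ divides }\ N\qquad(n\ge0).
\end{equation}
This bound, uniform in $n$, will compensate for the lack of compact support.

\subsection{Truncation of positive definite functions}
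Call a function {\em radial} if it is invariant under $U$. Let $\pi_n:G\to G$ be the map which, in a point $(x,y)$, replaces $x$ by $0$ if $|x|_p\le p^{-n}$ and replaces $y$ by $0$ if $|y|_q\le q^{-n}$.

\begin{lem}\label{truncate}
Let $g\in\PP$ be radial, and suppose that its restrictions to the two coordinate axes have compact support. Then $g\circ\pi_n$ is radial, is $K_{-n}$-periodic and belongs to $\PP$. Moreover $\wh{g\circ\pi_n}(0)\ge\wh g(0)$.
\end{lem}

\begin{proof}
We modify one variable at a time. Let $B=p^n\Z_p$. Put $g_1(x,y)=g(0,y)$ for $x\in B$, and $g_1=g$ elsewhere. The function $g_1$ is non-negative, continuous, integrable and radial, and it is $B$-periodic in $x$. So $\wh{g_1}(\xi,\eta)=0$ for $\xi\notin B^\perp$.

For $\eta\in\Q_q$ and a ball $B'\subset\Q_q$ centered at $0$, consider the real continuous function
$$
\phi_{B'}(x)=\int_{B'}g(x,y)\overline{\eta(y)}\,dy.
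$$
Its Fourier transform at $\xi$ is the mean of $\wh g(\xi,\cdot)$ on $\eta+(B')^\perp$, which is non-negative. Hence $\phi_{B'}\le\phi_{B'}(0)$. For $\xi\in B^\perp$ we obtain
$$
\wh{g_1}(\xi,\eta)-\wh g(\xi,\eta)=\lim_{B'\uparrow\Q_q}\int_B\big(\phi_{B'}(0)-\phi_{B'}(x)\big)\,dx\ge0.
$$
So $g_1$ satisfies the hypotheses of the lemma and $\wh{g_1}(0)\ge\wh g(0)$. The same operation in the variable $y$ turns $g_1$ into $g\circ\pi_n$.
\end{proof}

\subsection{Reduction to a cyclic group}

\begin{prop}\label{mixed}
For all large $n$ the following holds. If $i,j\ge1$ and $\wh{E_n}(p^{-i},q^{-j})=0$, then $i\in I_n$ or $j\in J_n$.
\end{prop}

\begin{proof}
Let $g(\gamma)$ be the mean of $\wh f(u\gamma)$ over $u\in U$. Then $g\in\PP$ is radial, $g(0)=1/N$ and $\wh g(0)=f(0)=1$. By Lemma \ref{wiener}, an integer $i\ge1$ with $g(p^{-i},0)>0$ belongs to $I_n$ for all large $n$. By (\ref{divides}) there are only finitely many such $i$. The same applies to the other axis. So $g$ satisfies the hypotheses of Lemma \ref{truncate}. Fix any $n$ so large that all these integers belong to $I_n$, respectively to $J_n$. We claim that
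\begin{equation}\label{product}
\wh{E_n}\cdot(g\circ\pi_n)=(pq)^n1_{K_{-n}}.
\end{equation}
This is clear on $K_{-n}$. Let $\gamma\notin K_{-n}$ satisfy $g(\pi_n\gamma)>0$. If $\pi_n\gamma$ lies on an axis, then $\wh{E_n}(\gamma)=\wh{E_n}(\pi_n\gamma)=0$, either because $\pi_n\gamma\in K_0\setminus K_{-n}$ or by the choice of $n$. Otherwise $\pi_n\gamma=\gamma$ and $\gamma+K_{-n}\subset U\gamma$. By Lemma \ref{wiener}, $\wh{E_{n'}}$ vanishes on $U\gamma$ for some $n'\ge n$. As $\wh{E_n}(\gamma)$ is the mean of $\wh{E_{n'}}$ on $\gamma+K_{-n}$, it is zero. This proves (\ref{product}).

Let $F=\wh{g\circ\pi_n}$. By Lemma \ref{truncate}, $F\in\PP$ is radial and supported in $K_n$, and $F(0)\ge1$. Formula (\ref{product}) says that $\mu_{E_n}*F=1_{K_n}$. Evaluating at the points of $E_n$, we see that $F(0)=1$ and that $F$ vanishes on $(E_n-E_n)\setminus\{0\}$.

Given $i$ and $j$, choose $m\ge\max(i,j)$ so large that $\pi_m$ fixes every point of the finite set $E_n-E_n$. Then $E_n$ maps bijectively onto a subset $S$ of the cyclic group $\Gamma=K_n/K_{-m}$ of order $(pq)^{n+m}$. By Lemma \ref{truncate} again, $h=F\circ\pi_m$ defines a non-negative positive definite function on $\Gamma$, whose mean is at least $\wh F(0)/\m(K_n)=1/|S|$. Also $h(0)=1$, and $h$ vanishes on $(S-S)\setminus\{0\}$. We now use Delsarte's argument. With Fourier transforms taken on $\Gamma$,
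$$
|S|=\sum_{s,s'\in S}h(s-s')=\frac1{|\Gamma|}\sum_{\gamma\in\wh\Gamma}\wh h(\gamma)|\wh S(\gamma)|^2\ge\frac{\wh h(0)}{|\Gamma|}|S|^2\ge|S|.
$$
Equality holds throughout, which means that $1_S*h=1$. The character $(p^{-i},q^{-j})$ of $\Gamma$ has order $p^{n+i}q^{n+j}$, and Theorem \ref{FK} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Along a subsequence, the indicator functions of $I_n$ and $J_n$ converge pointwise to those of two sets $I$ and $J$. By (\ref{divides}), these are finite and $p^{|I|}q^{|J|}\le N$. Let
$$
E^*=\Big\{\sum_{i\ge1,\ i\notin I}a_ip^{-i}:a_i\in[p]\Big\}\times\Big\{\sum_{j\ge1,\ j\notin J}b_jq^{-j}:b_j\in[q]\Big\},
$$
all sums being finite. For large $k$, each coset of $K_k$ contains exactly $p^{k-|I|}q^{k-|J|}$ points of $E^*$. This proves (2).

A nonzero $\gamma\in E^*-E^*$ lies in the $U$-orbit of $(p^{-i},0)$, $(0,q^{-j})$ or $(p^{-i},q^{-j})$, where $i,j\ge1$, $i\notin I$ and $j\notin J$. If $\wh f(\gamma)>0$, then Lemma \ref{wiener} and Proposition \ref{mixed} give $i\in I_n$ or $j\in J_n$ for all large $n$. This contradiction proves (1).
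\end{proof}

\section{Tiles and spectral sets coincide when $p\ne q$}

\begin{proof}[Proof of Theorem \ref{main} {\rm (1)}]
If $\Omega$ has a tiling complement $E$, put $f=1_\Omega*1_{-\Omega}/\m(\Omega)$. If $\Omega$ has a spectrum $E$, put $f=|\wh{1_\Omega}|^2/\m(\Omega)^2$. In both cases $f\in\PP$, $f(0)=1$ and $\mu_E*f=1$ everywhere. After dilating $\Omega$ by a suitable power of $pq$, we may assume that $\wh f>0$ on $K_0$. Let $E^*$ and $k$ be given by Theorem \ref{dual}.

In the first case $\wh f=|\wh{1_\Omega}|^2/\m(\Omega)$, so the characters in $E^*$ are orthogonal on $\Omega$. We then set $\phi=|\wh{1_\Omega}|^2/\m(\Omega)^2$. In the second case $\wh f(z)=\m(\Omega\cap(\Omega+z))/\m(\Omega)^2$, so the translates of $\Omega$ by $E^*$ are disjoint up to null sets. We then set $\phi=1_\Omega$. In both cases $\int\phi\,d\m=N$ and $\mu_{E^*}*\phi\le1$ almost everywhere, by Bessel's inequality in the first case.

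Let $\nu$ be the number of points of $E^*$ in a coset of $K_k$. For every such coset $C$,
$$
\int_C\mu_{E^*}*\phi\,d\m=\sum_{e\in E^*}\int_{C-e}\phi\,d\m=\nu N\ge\m(C).
$$
Hence $\mu_{E^*}*\phi=1$ almost everywhere. In the second case this says that $E^*$ is a tiling complement. In the first case it says that almost every character lies in the closed span of $E^*$ in $L^2(\Omega)$. A function orthogonal to this span has zero Fourier transform, so $E^*$ is a spectrum.
\end{proof}

\section{A set which is homogeneous for four flags}

Throughout this section $p$ is any prime and
$$
G=(\Z/p^{13}\Z)^2,\qquad M=p^5,\qquad L_1=2p-1,\qquad L_2=3p-1.
$$

\begin{thm}\label{seed}
There are a set $A\subset G$ and four flags, with associated sets $Z_1,\dots,Z_4\subset\wh G$, such that\\
\indent {\rm (1)} $A$ is homogeneous for each of the four flags;\\
\indent {\rm (2)} every set $E\subset\wh G$ with $|E|=|G|/|A|$ has a difference in $Z_1\cup\dots\cup Z_4$.
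\end{thm}

The set $A$ will be a union of slightly perturbed copies of the grid $[p]^2$, drawn in the coordinates $(x+L_1y,x+L_2y)$. The rows and the columns of the grids give two flags, and the two coordinate projections give the other two. One and the same perturbation has to make both projections homogeneous. The following lemma provides it.

\subsection{Two sequences with the same patterns}

\begin{lem}\label{patterns}
There are functions $\rho_1,\rho_2:\Z\to\Z/p\Z$ with $\rho_k(n+M)=\rho_k(n)+1$, and a permutation $\tau$ of $[M]$, such that for every $t\in[M]$ the difference
$$
\rho_1(t+i+L_1j)-\rho_2(\tau(t)+i+L_2j)
$$
is independent of $(i,j)\in[p]^2$.
\end{lem}

\begin{proof}
Let $(L,w)$ be $(L_1,p)$ for $\rho_1$, and $(L_2,p-1)$ for $\rho_2$. Put $\ell=(p-1)(L+1)$. In both cases
\begin{equation}\label{sizes}
w\le L-p+1,\qquad \ell<Lp,\qquad Lp^2+Lp\le M.
\end{equation}
Define $\beta:\Z\to\Z/p\Z$ by $\beta(b)=\lfloor b/p\rfloor$ for $b\in[p^2]$ and $\beta(b)=0$ otherwise. Then $\beta(b)-\beta(b-1)$ equals $1$ for $b=p,2p,\dots,p^2$, and $0$ for all other $b$. Define
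$$
P(a+Lb)=1_{[w]}(a)\beta(b)\quad(a\in[L],\ b\in\Z),\qquad
\rho(n)=\lfloor n/M\rfloor+P(n\bmod M),
$$
where $n\bmod M$ is taken in $[M]$. Note that $P$ is supported in $[Lp,Lp^2)$.

Call the array $(\rho(t+i+Lj))_{i,j\in[p]}$, taken modulo constant arrays, the {\em pattern} at $t\in[M]$. We must show that each pattern occurs equally often for $\rho_1$ and for $\rho_2$. Since there are $M$ values of $t$ in both cases, it is enough to count the nonconstant patterns.

First let $M-\ell\le t<M$. By (\ref{sizes}), the term $P$ does not contribute, and the array is the indicator of $\{(i,j):i+Lj\ge M-t\}$. The numbers $i+Lj$ are ordered in the same way for $L_1$ and for $L_2$. The gap between two consecutive ones is $1$, except before $Lj_0$ with $1\le j_0<p$, where it is $L-p+1$. So the counts for $\rho_1$ and $\rho_2$ agree in this range, except that each pattern
\begin{equation}\label{step}
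1_{\{j\ge j_0\}}\qquad(1\le j_0<p)
\end{equation}
occurs $L_2-L_1=p$ more times for $\rho_2$.

Next let $0\le t<M-\ell$. The array is then $(P(t+i+Lj))$, and by (\ref{sizes}) this range contains every $t\in\Z$ for which the latter array is nonzero. Write $t=a+Lb$ with $-p<a\le L-p$. Since $w\le L-p+1$, we have
$$
P(t+i+Lj)=1_{[w]}(a+i)\,\beta(b+j).
$$
As $a$ varies, the nonempty sets $\{i\in[p]:a+i\in[w]\}$ are the proper initial segments and the proper final segments of $[p]$, once each, and in addition $[p]$ itself, once, when $w=p$. So the counts agree in this range, except that $\rho_1$ has the additional arrays $(\beta(b+j))_{i,j}$, $b\in\Z$. The nonconstant ones among these give each pattern (\ref{step}) exactly $p$ times, once for each jump of $\beta$. The two discrepancies cancel.
\end{proof}

\subsection{Construction of $A$}
For $k=1,2$ let $\psi_k(n)\in[pM]$ be the residue of $n-M\rho_k(n)$ modulo $pM$. Then
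\begin{equation}\label{section}
\psi_k(n+M)=\psi_k(n),\qquad \psi_k(n)\equiv n\pmod M.
\end{equation}
For $r,s\in[M]$ and $i,j\in[p]$, let $t=(r+s)\bmod M$ and define $a(r,s,i,j)=(u_1,u_2)\in G$ by
\begin{align*}
u_1&=r+M\psi_1(t+i+L_1j)+p^{11}(i+pj),\\
u_2&=s+M\psi_2(\tau(t)+i+L_2j)+p^{11}(i+pj).
\end{align*}
Let $A$ be the set of all these points. In each of the four flags below, {\em the branching steps are the steps $H_{k-1}\subset H_k$ with $k$ even}.

\begin{proof}[Proof of Theorem \ref{seed} {\rm (1)}]
For $k=1,2$, the $k$-th flag is
$$
\{0\}\subset\{u_k=0\}\subset\{p^{11}\mid u_k\}\subset\{p^{10}\mid u_k\}\subset G.
$$
Its branching steps have indices $p^2$ and $p^{10}$. The three terms of $u_1$ occupy disjoint sets of digits in base $p$. So $u_1$ determines $r$, $i$ and $j$, then $t$ by (\ref{section}), and finally $s$. In the same way $u_2$ determines $(r,s,i,j)$, because $\tau$ is a permutation. Thus $|A|=p^{12}$, and each coordinate is injective on $A$. By (\ref{section}), two values of $\psi_k$ which are congruent modulo $M$ are equal. So two values of $u_k$ on $A$ which are congruent modulo $p^{10}$ are congruent modulo $p^{11}$. Hence $A$ is homogeneous for these two flags.

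Now consider the homomorphism
$$
\iota:\Z^2\to G,\qquad \iota(x,y)=M(x+L_1y,\ x+L_2y).
$$
Since $L_2-L_1=p$, its kernel lies in $p^7\Z^2$, and its image
$$
H=\{M(v_1,v_2):v_1\equiv v_2\ ({\rm mod}\ p)\}
$$
contains $p^6G$. Therefore $\iota(M\Z^2)=MH$ contains $p^{11}G$, as well as $M^2(1,1)$. By Lemma \ref{patterns} and the definition of $\psi_k$, it follows that
\begin{equation}\label{grid}
a(r,s,i,j)\in a(r,s,0,0)+\iota(i,j)+\iota(M\Z^2).
\end{equation}
The third and the fourth flags are
\begin{gather*}
\{0\}\subset\iota(M\Z\times p\Z)\subset\iota(M\Z\times\Z)\subset\iota(p\Z\times\Z)\subset H\subset MG\subset G,\\
\{0\}\subset\iota(p\Z\times M\Z)\subset\iota(\Z\times M\Z)\subset\iota(\Z\times p\Z)\subset H\subset MG\subset G.
\end{gather*}
Their branching steps have indices $p$, $p$ and $p^{10}$. Take two distinct points of $A$. If their parameters $(r,s)$ differ, their difference is outside $MG$. Otherwise, by (\ref{grid}), it lies in $H\setminus\iota(p\Z\times\Z)$ if their parameters $i$ differ, and in $\iota(M\Z\times\Z)\setminus\iota(M\Z\times p\Z)$ if only their parameters $j$ differ. So $A$ is homogeneous for the third flag. For the fourth, exchange $i$ and $j$.
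\end{proof}

\subsection{A Galois obstruction}

\begin{proof}[Proof of Theorem \ref{seed} {\rm (2)}]
Suppose that $|E|=|G|/|A|$ and that $E-E$ misses $Z_1,\dots,Z_4$. Then Lemma \ref{flag} (3) applies to each of the four flags.

\smallskip
{\em Step 1: passage to a smaller group.} Let $H'=\iota(pM\Z^2)$. The map $\iota$ identifies $H/H'$ with $V=(\Z/pM\Z)^2$. Let $W\subset\wh V$ be the set of restrictions to $H$ of the characters in $E\cap(H')^\perp$. We identify $\wh V$ with $V$, so that
$$
\wh W(x,y)=\sum_{(\xi,\eta)\in W}\omega^{x\xi+y\eta},
$$
where $\omega$ is a primitive root of unity of order $pM=p^6$.

The set $E$ is homogeneous for the dual of the third flag. So it meets exactly $|H|/p^2$ cosets of $H^\perp$, each in the same number $\kappa$ of points. It is also equidistributed among the cosets of $\iota(M\Z\times p\Z)^\perp$, hence among those of the larger subgroup $(H')^\perp$. Consequently
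$$
|W|=\frac{|H|}{p^2|H'|}=M^2,\qquad
\kappa|H'|\,\wh W(x,y)=\sum_{h\in H'}\wh E(\iota(x,y)+h).
$$
By the first two flags, $\wh E(u_1,u_2)=0$ whenever $u_1$ or $u_2$ is divisible by $p^{10}$ but not by $p^{11}$. Since $H'\subset p^{11}G$, we obtain
\begin{equation}\label{zeros}
\wh W(-L+Mr,1)=0\qquad(L\in\{L_1,L_2\},\ 1\le r<p).
\end{equation}

\smallskip
{\em Step 2: $W$ is a union of products.} For $k,l\in[p]$ let $W_{kl}$ be the set of points of $W$ congruent to $(k,l)$ modulo $p$, and let $X_{kl}$ and $Y_{kl}$ be its two projections. The set $Z_3$ contains $\iota(M\Z\times p\Z)^\perp\setminus\iota(M\Z\times\Z)^\perp$. So $W$ has no difference $(\xi,\eta)$ with $p\mid\xi$, $M\mid\eta$ and $\eta\ne0$. Thus the elements of $Y_{kl}$ are distinct modulo $M$. By the fourth flag, so are those of $X_{kl}$. Each of these sets therefore has at most $M/p$ elements. As $|W|=M^2$, they all have exactly $M/p$ elements and
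$$
W_{kl}=X_{kl}\times Y_{kl}.
$$
By (\ref{nonzero}), $\wh{X_{kl}}(x)$ and $\wh{Y_{kl}}(x)$ are nonzero whenever $p\nmid x$.

\smallskip
{\em Step 3: the contradiction.} Let $L\in\{L_1,L_2\}$. Formula (\ref{zeros}) now reads
$$
\sum_{k\in[p]}\omega^{Mrk}\sum_{l\in[p]}\wh{X_{kl}}(-L)\wh{Y_{kl}}(1)=0\qquad(1\le r<p).
$$
By Fourier inversion on $\Z/p\Z$, the inner sum does not depend on $k$. Let $\K=\Q(\omega^p)$. Since $-L\equiv1\pmod p$, the product $\wh{X_{kl}}(-L)\wh{Y_{kl}}(1)$ lies in $\omega^{k+l}\K$. Compare the components in $\omega\K$ of the inner sums for $k=0$ and $k=1$. By (\ref{direct}),
\begin{equation}\label{key}
\wh{X_{01}}(-L)\wh{Y_{01}}(1)=\wh{X_{10}}(-L)\wh{Y_{10}}(1).
\end{equation}
For $c\in\Z_p^\times$ let $\sigma_c$ be the automorphism $\omega\mapsto\omega^c$ of $\Q(\omega)$, and put
$$
\theta=\wh{X_{10}}(1)/\wh{X_{01}}(1)\in\omega\K\setminus\{0\}.
$$
By (\ref{key}), $\sigma_{-L}(\theta)=\wh{Y_{01}}(1)/\wh{Y_{10}}(1)$ for both values of $L$. So $\theta$ is fixed by $\sigma_c$, where $c=L_2/L_1=1+p/L_1$. Some power of $c$ has the form $1+Mu$ with $u\in\Z_p^\times$: take $c^{p^4}$ if $p$ is odd, and $c^4=1+32\cdot17/81$ if $p=2$. But $\sigma_{1+Mu}$ is the identity on $\K$ and multiplies $\omega$ by $\omega^{Mu}\ne1$. It cannot fix $\theta$.
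\end{proof}

\section{Both implications fail in $\Q_p^2$}

We keep $G$ and $A$ from Theorem \ref{seed} and put $Z=Z_1\cup\dots\cup Z_4$. Let $\Gamma$ be a group as in Theorem \ref{finite}. Since $|G|=p^{26}$, it contains a copy of $G$ of index
$$
\nu\ge|G|^6.
$$
In \cite{KM,FMM,Z2} the layers are indexed by an additional direct factor, which in a $p$-group would raise the rank. We use the cosets of $G$ in $\Gamma$ instead, and translate the layers at random.

\begin{prop}\label{ST}
The group $\Gamma$ contains a spectral set which is not a tile.
\end{prop}

\begin{proof}
As $\wh G\simeq G$, we may regard $G^*=\wh G$ as a subgroup of $\Gamma$ of index $\nu$. The dual of $G^*$ is $G$. Choose a point $g_C$ in each coset $C$ of $G^*$, uniformly and independently. For $z\in\Gamma\setminus G^*$, the translation by $z$ permutes the cosets without fixed point, so there are at least $\nu/3$ disjoint pairs $(C,C+z)$. For each of them, $g_{C+z}-g_C=z$ with probability $1/|G|$. Hence the probability that some $z\in\Gamma\setminus G^*$ is not a difference of two chosen points is at most
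$$
\nu|G|\exp\Big(-\frac{\nu}{3|G|}\Big)\le\nu^{7/6}\exp(-\nu^{5/6}/3)<1.
$$
Fix a choice for which every such $z$ is a difference.

By Lemma \ref{flag} (1), and since $\nu\ge|Z|$, we can choose spectra $\Lambda_C\subset G^*$ of $A$, all containing $0$, whose union contains $Z$. Let
$$
S=\bigcup_C\,(g_C+\Lambda_C).
$$
The characters of $\Gamma$ whose restriction to $G^*$ belongs to $A$ form a spectrum of $S$. Indeed, there are $\nu|A|=|S|$ of them. Two of them with different restrictions are orthogonal on each layer $g_C+\Lambda_C$. Two distinct ones with the same restriction differ by a nontrivial character of $\Gamma/G^*$, and they are orthogonal because all layers have the same size.

On the other hand, $S-S$ contains $Z$ and $\Gamma\setminus G^*$. A tiling complement of $S$ containing $0$ would therefore be a subset of $G^*$ with $|G|/|A|$ elements and no difference in $Z$. This is excluded by Theorem \ref{seed} (2).
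\end{proof}

For the other implication we use the Littlewood--Offord lemma of Erd\H os \cite{E}: among the $2^k$ subsums of $k$ nonzero complex numbers, at most $\binom{k}{\lfloor k/2\rfloor}<2^k/\sqrt k$ take any given value. (The complex case reduces to the real one by projecting on a generic line.)

\begin{prop}\label{TS}
The group $\Gamma$ contains a tile which is not spectral.
\end{prop}

\begin{proof}
Regard $G$ as a subgroup of $\Gamma$. Let $R\subset\wh\Gamma$ consist of one extension of each character of $G$, and let
$$
\Theta=\{\gamma\in R-R:\gamma|_G\in Z\}.
$$
Since $1\le|\Theta|\le|G|^2$, we can partition the cosets of $G$ into classes $\mathcal C_\gamma$, $\gamma\in\Theta$, each containing at least $|G|^4$ cosets. For $\gamma\in\Theta$, Lemma \ref{flag} (2) gives a tiling complement $B_\gamma\subset G$ of $A$ with $\wh{B_\gamma}(\gamma)\ne0$. Choose also $h_\gamma\in G$ with $\gamma(h_\gamma)\ne1$, and a point $g_C$ in each coset $C$. Let
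$$
S=\bigcup_{\gamma\in\Theta}\ \bigcup_{C\in\mathcal C_\gamma}(g_C+\epsilon_Ch_\gamma+B_\gamma),
$$
where the $\epsilon_C\in\{0,1\}$ are uniform and independent. Whatever their values, $S$ tiles $\Gamma$ with complement $A$.

For $C\in\mathcal C_\gamma$, changing $\epsilon_C$ from $0$ to $1$ adds a fixed nonzero number to $\wh S(\gamma)$. Conditioning on the variables $\epsilon_C$ with $C\notin\mathcal C_\gamma$, we see that $\wh S(\gamma)=0$ has probability less than $|G|^{-2}$. So we can choose the $\epsilon_C$ in such a way that $\wh S$ has no zero in $\Theta$.

Suppose that $S$ has a spectrum $\Lambda$. By averaging, some translate of $\Lambda$ meets $R$ in at least $|\Lambda||R|/|\Gamma|=|G|/|A|$ points. The differences of these points avoid $\Theta$. Their restrictions to $G$ are thus distinct and have no difference in $Z$, contrary to Theorem \ref{seed} (2).
\end{proof}

Propositions \ref{ST} and \ref{TS} prove Theorem \ref{finite}. Taking $\Gamma=(\Z/p^{91}\Z)^d$ and applying Lemma \ref{transfer}, we obtain Theorem \ref{main} (2). Together with \cite{FFLS}, this gives Corollary \ref{dim}.

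\section{Some remarks}

\subsection{Finite extensions of $\Q_p$}
The additive group of an extension of $\Q_p$ of degree $d$ is isomorphic to $\Q_p^d$. By Corollary \ref{dim}, the fields $\Q_p$ are thus the only non-Archimedean local fields of characteristic zero in which either implication of Fuglede's conjecture holds.

\subsection{The size of the examples}
We have not tried to optimize the exponents in Theorem \ref{finite}. In view of \cite{IMP,Zh}, the least $n$ for which the conjecture fails in $(\Z/p^n\Z)^2$ lies between $3$ and $91$. We do not know its value.

\subsection{Three distinct primes}
Fan and Kiss \cite[Theorem 1.3]{FK} show that the first assertion of Theorem \ref{FK} fails in a cyclic group whose order has three prime factors. So the method of Section 3 does not decide the conjecture in $\Q_p\times\Q_q\times\Q_r$ for distinct primes $p$, $q$ and $r$.

\begin{thebibliography}{99}

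\bibitem{A} C. Aten et al., Tiling sets and spectral sets over finite fields, J. Funct. Anal. 273 (2017), 2547--2577.

\bibitem{CM} E. M. Coven and A. Meyerowitz, Tiling the integers with translates of one finite set, J. Algebra 212 (1999), 161--174.

\bibitem{E} P. Erd\H os, On a lemma of Littlewood and Offord, Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{FFLS} A. H. Fan, S. L. Fan, L. M. Liao and R. X. Shi, Fuglede's conjecture holds in $\Q_p$, Math. Ann. 375 (2019), 315--341.

\bibitem{FFS} A. H. Fan, S. L. Fan and R. X. Shi, Compact open spectral sets in $\Q_p$, J. Funct. Anal. 271 (2016), 3628--3661.

\bibitem{FK} S. L. Fan and G. Kiss, Positive-definite weak tilings in cyclic groups, preprint (2026), arXiv:2612.15147.

\bibitem{FMM} B. Farkas, M. Matolcsi and P. M\'ora, On Fuglede's conjecture and the existence of universal spectra, J. Fourier Anal. Appl. 12 (2006), 483--494.

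\bibitem{FS} S. J. Ferguson and N. Sothanaphan, Fuglede's conjecture fails in 4 dimensions over odd prime fields, Discrete Math. 343 (2020), 111507.

\bibitem{F} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{IMP} A. Iosevich, A. Mayeli and J. Pakianathan, The Fuglede conjecture holds in $\Z_p\times\Z_p$, Anal. PDE 10 (2017), 757--764.

\bibitem{KLMS} G. Kiss, I. {\L}aba, C. Marshall and G. Somlai, Lower bounds for mask polynomials with many cyclotomic divisors, preprint (2025).

\bibitem{KM} M. N. Kolountzakis and M. Matolcsi, Tiles with no spectra, Forum Math. 18 (2006), 519--528.

\bibitem{KM2} M. N. Kolountzakis and M. Matolcsi, Complex Hadamard matrices and the spectral set conjecture, Collect. Math. Vol. Extra (2006), 281--291.

\bibitem{SW} Z.-J. Song and W.-J. Wang, Fuglede's conjecture holds on $\Z_{p^aq^b}$, preprint (2026), arXiv:2611.38476.

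\bibitem{T} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions, Math. Res. Lett. 11 (2004), 251--258.

\bibitem{Z1} T. Zhang, Fuglede's conjecture holds in $\Z_p\times\Z_{p^n}$, arXiv:2109.08400.

\bibitem{Z2} T. Zhang, Both directions of Fuglede's conjecture fail in dimension two, preprint (2026), arXiv:2607.15632.

\bibitem{Zh} W. Zhou, On tiling and spectral sets in $\Z_{p^2}\times\Z_{p^2}$, arXiv:2412.18132.

\end{thebibliography}

\end{document}
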